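\documentclass[12pt,onecolumn]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\dth}{\,\frac{d\theta}{2\pi}}
\newcommand{\intt}{\int_{-\pi}^{\pi}}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\CFB}{C_{\mathrm{FB}}}
\newcommand{\CFBn}{C_{\mathrm{FB},n}}

\begin{document}

\title{A Short Proof of the Feedback Capacity Formula\\
for Stationary Gaussian Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kim expressed the feedback capacity of a channel with additive
stationary Gaussian noise as a supremum over an input spectrum and a
strictly causal filter.  A short proof of this formula is given for
arbitrary noise spectra.  The converse is carried out at a fixed block
length: the Toeplitz covariance of the noise is an exact average of
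matrices diagonalized by Fourier bases, and one application each of the
inequalities of Jensen and Hadamard shows that every linear block
scheme is matched or beaten by an explicit time-invariant one, whose
filter is read off the diagonals of the feedback matrix.  This argument
needs no auxiliary random process and no passage to the limit.
\end{abstract}

\section{Introduction and summary}
\label{sec:intro}

Let $\{Z_i\}$ be a real zero-mean stationary Gaussian process whose
power spectral density $S_Z(\theta)$ is not almost everywhere zero, and
let $K_{Z,n}$ be the covariance matrix of $Z^n=(Z_1,\ldots,Z_n)$.  A
message $W$, uniform on $\lceil e^{nR}\rceil$ values and independent of
the noise, is sent in $n$ uses of the channel $Y_i=X_i+Z_i$.  With
feedback, $X_i$ may be any function of $W$ and $Y^{i-1}$, provided that
$\sum_{i=1}^n EX_i^2\le nP$ for a given $P>0$.  The feedback capacity
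$\CFB$ is the supremum of the rates $R$ at which $W$ can be recovered
from $Y^n$ with error probability tending to zero.  Logarithms are
natural, and a power spectral density is an even, nonnegative,
$2\pi$-periodic function that is integrable over a period.

Without feedback, the capacity is given by Shannon's water-filling
formula~\cite{Shannon}.  With feedback, the basic result is due to
Cover and Pombra~\cite{CP}.  They considered inputs $X^n=V^n+B_nZ^n$,
where $B_n$ is real and strictly lower triangular and
$V^n\sim N(0,K_{V,n})$ is independent of $Z^n$, and defined
\begin{equation}
\label{eq:cn}
\CFBn=\max_{K_{V,n},B_n}\frac1{2n}\log
\frac{\det\bigl(K_{V,n}+(I+B_n)K_{Z,n}(I+B_n)'\bigr)}{\det K_{Z,n}},
\end{equation}
the maximum being subject to $\tr(K_{V,n}+B_nK_{Z,n}B_n')\le nP$.  Their
coding theorem, valid for nonstationary noise as well, says that for
each $\epsilon>0$ the error probability can be driven to zero at the
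rates $\CFBn-\epsilon$ and cannot at the rates $\CFBn+\epsilon$.  Thus
\begin{equation}
\label{eq:cp}
\CFB=\lim_{n\to\infty}\CFBn\qquad\text{whenever the limit exists.}
\end{equation}

The maximizers in \eqref{eq:cn} need not be time-invariant, and they
change with $n$.  Kim~\cite{Kim05}, \cite[Theorem 3.2]{Kim10} showed
that the limit can nevertheless be computed from time-invariant schemes
alone.  The purpose of this paper is to give a simpler proof of his
result.

\begin{theorem}[Kim]
\label{thm:main}
For every noise spectrum $S_Z$ and every $P>0$,
\begin{equation}
\label{eq:main}
\CFB=\sup_{S_V,B}\intt\half\log
\frac{S_V(\theta)+|1+B(\theta)|^2S_Z(\theta)}{S_Z(\theta)}\dth,
\end{equation}
where $S_V$ ranges over power spectral densities and $B$ over strictly
causal filters, subject to
\begin{equation}
\label{eq:power}
\intt\bigl(S_V(\theta)+|B(\theta)|^2S_Z(\theta)\bigr)\dth\le P.
\end{equation}
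The supremum is unchanged if $B$ is restricted to finite filters.
\end{theorem}

Here a \emph{finite filter} is a polynomial
$\sum_{k=1}^m b_ke^{ik\theta}$ with real coefficients, and a
\emph{strictly causal filter} is any limit of finite filters in
$L_2(S_Z\,d\theta)$.  In other words, the filter output may be any
element of the closed linear span of the past noise.  The formula
therefore holds for every intermediate class of filters too; see
Section~\ref{sec:remarks} for the Hardy class.

The main difficulty is to bound $\CFBn$ by the right side of
\eqref{eq:main}.  In~\cite{Kim05} this is done by repeating an optimal
block scheme periodically, using superadditivity of mutual information,
controlling edge effects, shifting time at random, passing to the
Gaussian process with the same covariance, recovering a causal filter
from that process, and converting entropy rates to spectral integrals.
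We know of no essentially different proof for general spectra.  The
convex program of Sabag, Kostina, and Hassibi~\cite{SKH} concerns noise
with a finite-dimensional state.  Recent work has centered on the
further claim that one may take $S_V\equiv0$.  Derpich and
{\O}stergaard~\cite{DO} found a gap in its original proof; the claim
was then proved by Fay and Sabag~\cite{FS} for rational spectra, and in
general by Su, Xu, and Han~\cite{SXH}, who take Theorem~\ref{thm:main}
as given.

We replace the whole sequence of constructions by an explicit formula
for $(S_V,B)$ and the single chain of inequalities~\eqref{eq:chain}.
The ingredients are familiar, and only their use for this problem is
claimed as new.  The matrix $K(\theta)$ in \eqref{eq:K} is the
polyphase spectrum of multirate signal processing~\cite{Vaid}, and it
may be viewed as the spectral counterpart of Kim's periodic repetition.
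The convexity of Gaussian mutual information in the noise covariance,
which we reprove in a few lines, appears in Diggavi and
Cover~\cite{DC}; Chen and Yanagi~\cite{CY} obtained a related property
of $\CFBn$.  Hadamard's inequality is the textbook tool for the
converse without feedback~\cite{CT}.  For achievability we keep Kim's
plan of passing to a finite filter and adding independent white noise,
but arrange both steps so that the power never exceeds $P$.  This
removes the need for continuity of the capacity in $P$ and for
convergence of entropy rates under truncation of the filter.

Like the original proof, ours starts from \eqref{eq:cp} and uses
Szeg\H{o}'s theorem \cite[Chapter 2]{Simon}: if $T_n(S)$ is the
$n\times n$ matrix with entries $\intt e^{-i(k-l)\theta}S(\theta)\dth$
for a power spectral density $S$, then
\begin{equation}
\label{eq:szego}
\lim_{n\to\infty}\frac1n\log\det T_n(S)=\intt\log S(\theta)\dth
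\in[-\infty,\infty).
\end{equation}
Note that $K_{Z,n}=T_n(S_Z)\succ0$.  We need \eqref{eq:szego} only for
lower bounds on $\CFBn$.

Section~\ref{sec:proof} contains the entire proof.
Section~\ref{sec:example} works out the construction for $n=2$, and
Section~\ref{sec:remarks} treats two variants of the hypotheses.

\section{Proof of Theorem 1}
\label{sec:proof}

We abbreviate $\intt g(\theta)\dth$ to $\int g$ and write $^*$ for the
conjugate transpose.  The integrals in \eqref{eq:main} and
\eqref{eq:power} are called the \emph{rate} and the \emph{power} of the
pair $(S_V,B)$, and $S_Y=S_V+|1+B|^2S_Z$ is its \emph{output spectrum}.
Let $\tilde C$ denote the supremum in \eqref{eq:main}.  By
\eqref{eq:cp}, formula \eqref{eq:main} follows from
\begin{equation}
\label{eq:goal}
\sup_n\CFBn\le\tilde C\le\liminf_{n\to\infty}\CFBn.
\end{equation}
If $\int\log S_Z=-\infty$, all three quantities are infinite: the pair
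$(P,0)$ has infinite rate, and the choice $K_{V,n}=PI$, $B_n=0$ gives
$2\CFBn\ge\log P-\frac1n\log\det K_{Z,n}\to\infty$ by \eqref{eq:szego}.
So assume that $\log S_Z$ is integrable.  In particular, $S_Z>0$ almost
everywhere.

\medskip\noindent\emph{The first inequality in \eqref{eq:goal}.}
Fix $n$ and a maximizer $(K_{V,n},B_n)$ in \eqref{eq:cn}.  For
$n\times n$ Hermitian matrices $K\succ0$, put
\begin{gather*}
\Sigma_X(K)=K_{V,n}+B_nKB_n',\qquad
\Sigma_Y(K)=K_{V,n}+(I+B_n)K(I+B_n)',\\
f(K)=\log\frac{\det\Sigma_Y(K)}{\det K},
\end{gather*}
so that $f(K_{Z,n})=2n\CFBn$ and $\tr\Sigma_X(K_{Z,n})\le nP$.  The
function $f$ is nonnegative and convex.  Indeed, write
$M=(I+B_n)^{-1}K_{V,n}(I+B_n')^{-1}\succeq0$ as $\sum_kx_kx_k^*$.  Since
$\det(I+B_n)=1$,
\begin{equation}
\label{eq:convex}
f(K)=\log\det(K+M)-\log\det K=\sum_k\int_0^1x_k^*(K+sM)^{-1}x_k\,ds,
\end{equation}
and $x^*A^{-1}x=\max_y(2\re x^*y-y^*Ay)$ is a maximum of affine
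functions of $A\succ0$.

Now let
\[
u(\theta)=\frac1{\sqrt n}\bigl(e^{-i\theta},\ldots,e^{-in\theta}\bigr)',
\qquad \theta_j=\theta+\frac{2\pi j}{n},\quad j=0,\ldots,n-1.
\]
For each $\theta$, the vectors $u(\theta_j)$ form an orthonormal basis
of $\mathbb C^n$.  Hence
\begin{equation}
\label{eq:K}
K(\theta)=\sum_{j=0}^{n-1}S_Z(\theta_j)\,u(\theta_j)u(\theta_j)^*
\end{equation}
has eigenvectors $u(\theta_j)$ with eigenvalues $S_Z(\theta_j)$, and is
positive definite for almost every $\theta$.  Replacing $\theta$ by
$\theta_j$ permutes the terms of the sum, so $K(\theta_j)=K(\theta)$.
All terms have the same integral, so
\begin{equation}
\label{eq:avg}
\int K(\theta)=n\int S_Z\,uu^*=K_{Z,n}.
\end{equation}

With $u=u(\theta)$, define
\begin{equation}
\label{eq:pair}
B(\theta)=u^*B_nu,\qquad
S_X(\theta)=u^*\Sigma_X(K(\theta))u,\qquad
S_V=S_X-|B|^2S_Z.
\end{equation}
Then $B(\theta)=\frac1n\sum_{k>l}(B_n)_{kl}\,e^{i(k-l)\theta}$ is a
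finite filter.  We have $S_V\ge0$ because
$K(\theta)\succeq S_Z(\theta)uu^*$, and $S_V$ is even because
$\theta\mapsto-\theta$ conjugates the entries of $u$ and $K(\theta)$.
Since $K(\theta)u=S_Z(\theta)u$, the output spectrum of this pair is
\[
S_Y=S_X+(1+B+\overline B)S_Z=u^*\Sigma_Y(K(\theta))u.
\]
As $K(\theta_j)=K(\theta)$, it follows that in the basis
$\{u(\theta_j)\}$ the diagonal entries of $\Sigma_X(K(\theta))$ and
$\Sigma_Y(K(\theta))$ are $S_X(\theta_j)$ and $S_Y(\theta_j)$,
respectively.

The trace gives the power.  Because $\Sigma_X$ is affine,
\eqref{eq:avg} yields
\begin{equation}
\label{eq:trace}
n\int S_X=\int\sum_jS_X(\theta_j)=\int\tr\Sigma_X(K(\theta))
=\tr\Sigma_X(K_{Z,n})\le nP.
\end{equation}
Thus $(S_V,B)$ satisfies \eqref{eq:power}, and $S_Y\le2(S_X+S_Z)$ is
integrable.  The determinant gives the rate:
\begin{equation}
\label{eq:chain}
2n\CFBn=f(K_{Z,n})\le\int f(K(\theta))
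\le\int\sum_j\log\frac{S_Y(\theta_j)}{S_Z(\theta_j)}
=n\int\log\frac{S_Y}{S_Z}\le2n\tilde C.
\end{equation}
The first inequality is Jensen's, applied to \eqref{eq:avg}.  The
second is Hadamard's (the determinant of a positive definite matrix is
at most the product of its diagonal entries), combined with
$\det K(\theta)=\prod_jS_Z(\theta_j)$.

\medskip\noindent\emph{The second inequality in \eqref{eq:goal}.}
Let $(S_V,B)$ satisfy \eqref{eq:power}, and suppose first that
$B=\sum_{k=1}^mb_ke^{ik\theta}$ is finite.  Take a stationary Gaussian
process $\{V_i\}$ with spectrum $S_V$ and a vector $U^m\sim N(0,PI)$,
independent of each other and of the noise.  For $n>m$, send
\[
X_i=\begin{cases}
U_i,&1\le i\le m,\\
V_i+\sum_{k=1}^mb_kZ_{i-k},&m<i\le n.
\end{cases}
\]
Every symbol has power at most $P$, so this input is allowed in
\eqref{eq:cn}.  The vector $Y_{m+1}^n$ is a function of $(V^n,Z^n)$ and
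has covariance $T_{n-m}(S_Y)$.  Since conditioning does not increase
differential entropy,
\[
h(Y^n)\ge h(Y_{m+1}^n)+h(Y^m\mid V^n,Z^n)=h(Y_{m+1}^n)+h(U^m).
\]
Written in terms of determinants, this gives
\[
\CFBn\ge\frac1{2n}\log\frac{P^m\det T_{n-m}(S_Y)}{\det T_n(S_Z)},
\]
and by \eqref{eq:szego} the right side tends to the rate of $(S_V,B)$.

It remains to see that finite filters give the full supremum $\tilde C$.
Let $(S_V,B)$ be any pair satisfying \eqref{eq:power}, with output
spectrum $S_Y$, and fix $0<t<1$.  To each strictly causal filter $Q$
associate the power spectral density
\[
S_Q=\max\bigl\{0,\;tS_Y-|1+Q|^2S_Z\bigr\}.
\]
The pair $(S_Q,Q)$ has output spectrum at least $tS_Y$, so its rate is
at least that of $(S_V,B)$ plus $\half\log t$.  Its power $p(Q)$ is
continuous in the norm of $L_2(S_Z\,d\theta)$, because by the
Cauchy--Schwarz inequality $|Q|^2S_Z$ and $|1+Q|^2S_Z$ vary
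continuously in $L_1$.  Finally, the identity
$t|1+B|^2-|1+tB|^2=(t-t^2)|B|^2-(1-t)$ shows that
\[
p(tB)\le\int\bigl(tS_V+(t-t^2)|B|^2S_Z+t^2|B|^2S_Z\bigr)\le tP<P.
\]
Hence $p(Q)<P$ for a finite filter $Q$ close enough to $tB$.  Letting
$t\to1$ completes the proof of \eqref{eq:goal} and of the theorem.
\qed

\section{Example: Block length two}
\label{sec:example}

The smallest case shows what becomes of the time-varying part of a
block scheme.  Let $X_1=V_1$ and $X_2=V_2+bZ_1$.  Then \eqref{eq:pair}
reads
\begin{equation}
\label{eq:two}
B(\theta)=\frac b2e^{i\theta},\qquad
S_V(\theta)=\frac{EV_1^2+EV_2^2}{2}+E(V_1V_2)\cos\theta
+\frac{b^2}4S_Z(\theta+\pi).
\end{equation}
To interpret this, write the feedback gain at time $k$ as
$\frac b2+(-1)^k\frac b2$.  The constant part becomes the filter.  The
alternating part moves the noise spectrum by $\pi$, and
\eqref{eq:two} replaces it by an independent signal with the same
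spectrum.

For instance, let $S_Z\equiv1$, $0<b^2\le P^2/(1+P)$, and
\[
K_{V,2}=\begin{bmatrix}P&-b\\-b&P-b^2\end{bmatrix}\succeq0.
\]
The total input power is $2P$ and the output covariance is $(1+P)I$, so
this scheme is optimal for white noise.  Formula \eqref{eq:two} gives
$S_V=P-b^2/4-b\cos\theta$.  The resulting pair has power $P$ and
$S_Y\equiv1+P$, and equality holds throughout \eqref{eq:chain}.

The last term of \eqref{eq:two} is also needed in the time-domain
argument.  In \cite[Section 2]{Kim05} the Gaussian copy of the randomly
shifted input is written as the copy of $\{V_i\}$ plus a time-invariant
filtering of the noise.  In the present example the difference between
the two copies has power $b^2/2$, of which the filter accounts for only
$b^2/4$.  The remainder is independent of the noise and has to be added
to $\{V_i\}$.  This adjustment does not affect the conclusion there,
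and \eqref{eq:pair} makes it automatically.

\section{Concluding remarks}
\label{sec:remarks}

The proof gives a little more than Theorem~\ref{thm:main}: for every
$n$, a filter with at most $n-1$ taps already reaches the value $\CFBn$
in \eqref{eq:main}, and \eqref{eq:pair} computes it from a maximizer of
\eqref{eq:cn}.  It does not address whether the supremum is attained or
whether $S_V$ can be dropped; for these questions see~\cite{FS,SXH}.
We end by checking that two other readings of the hypotheses are
covered.  In both we may assume that $\log S_Z$ is integrable, since
otherwise the argument following \eqref{eq:goal} applies unchanged.

First, a strictly causal filter is sometimes defined, as in~\cite{SXH},
to be a function $B(z)=\sum_{k\ge1}b_kz^k$ in the Hardy space $H_2$
with real coefficients and $\int|B|^2S_Z<\infty$.  A standard argument
shows that these filters belong to our class.  Write $S_Z=|H|^2$ with
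$H\in H_2$ outer.  Then $BH/z$ lies in $H_1$ and has square integrable
boundary values, so it lies in $H_2$ \cite[Theorem 2.11]{Duren}.  By
Beurling's theorem \cite[Theorem 17.23]{Rudin}, the polynomial
multiples of $H$ are dense in $H_2$.  If $q_kH\to BH/z$, then
$zq_k\to B$ in $L_2(S_Z\,d\theta)$.  Since $S_Z$ is even, taking real
parts of the coefficients of $q_k$ does not increase the error.

Second, the noise may have a spectral measure
$d\mu=S_Z\,d\theta/2\pi+d\mu_s$ with a singular part $\mu_s$.  Formula
\eqref{eq:main} then holds as written.  In the converse,
\eqref{eq:avg} becomes $\int K(\theta)\preceq K_{Z,n}$.  The bounds in
\eqref{eq:trace} and \eqref{eq:chain} survive, because $\tr\Sigma_X$ is
nondecreasing and, by \eqref{eq:convex}, $f$ is nonincreasing.  For
achievability we use two classical facts: the limit \eqref{eq:szego} is
unaffected by a singular part \cite[Chapter 2]{Simon}, and the closed
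span of $e^{i\theta},e^{2i\theta},\ldots$ in $L_2(\mu)$ contains every
function in $L_2(\mu)$ that vanishes Lebesgue-almost everywhere
\cite[Part A]{Nikolski}.  By the second fact, the finite filter $Q$ at
the end of Section~\ref{sec:proof} can be chosen close to $tB$ in
$L_2(S_Z\,d\theta)$ and also close to $0$ in $L_2(\mu_s)$.  The actual
input power $p(Q)+\|Q\|_{L_2(\mu_s)}^2$ is then below $P$, and by the
first fact the limiting rate is the same as before.

\begin{thebibliography}{99}

\bibitem{CY}
H.~W. Chen and K.~Yanagi, ``The convex--concave characteristics of
Gaussian channel capacity functions,'' \emph{IEEE Trans. Inf. Theory},
vol.~52, no.~5, 2006.

\bibitem{CP}
T.~M. Cover and S.~Pombra, ``Gaussian feedback capacity,'' \emph{IEEE
Trans. Inf. Theory}, vol.~35, no.~1, pp.~37--43, 1989.

\bibitem{CT}
T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory}.
Wiley, 1991.

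\bibitem{DO}
M.~S. Derpich and J.~{\O}stergaard, ``Comments on `Feedback capacity of
stationary Gaussian channels','' \emph{IEEE Trans. Inf. Theory},
vol.~70, no.~3, 2024.

\bibitem{DC}
S.~N. Diggavi and T.~M. Cover, ``The worst additive noise under a
covariance constraint,'' \emph{IEEE Trans. Inf. Theory}, vol.~47,
no.~7, pp.~3072--3081, 2001.

\bibitem{Duren}
P.~L. Duren, \emph{Theory of $H^p$ Spaces}.  Academic Press, 1970.

\bibitem{FS}
D.~Fay and O.~Sabag, ``Feedback capacity of stationary Gaussian
channels: An optimal Schalkwijk--Kailath scheme,'' arXiv:2609.12069,
2026.

\bibitem{Kim05}
Y.-H. Kim, ``On the feedback capacity of stationary Gaussian
channels,'' arXiv:cs/0509078, 2005.

\bibitem{Kim10}
Y.-H. Kim, ``Feedback capacity of stationary Gaussian channels,''
\emph{IEEE Trans. Inf. Theory}, vol.~56, no.~1, pp.~57--85, 2010.

\bibitem{Nikolski}
N.~K. Nikolski, \emph{Operators, Functions, and Systems: An Easy
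Reading}, vol.~1.  American Mathematical Society, 2002.

\bibitem{Rudin}
W.~Rudin, \emph{Real and Complex Analysis}, 3rd ed.  McGraw-Hill, 1987.

\bibitem{SKH}
O.~Sabag, V.~Kostina, and B.~Hassibi, ``Feedback capacity of MIMO
Gaussian channels,'' arXiv:2106.01994, 2021.

\bibitem{Shannon}
C.~E. Shannon, ``Communication in the presence of noise,'' \emph{Proc.
IRE}, vol.~37, pp.~10--21, 1949.

\bibitem{Simon}
B.~Simon, \emph{Orthogonal Polynomials on the Unit Circle, Part 1}.
American Mathematical Society, 2005.

\bibitem{SXH}
J.~Su, Y.~Xu, and G.~Han, ``Variational characterization of Gaussian
feedback capacity: Approximation and attainment,'' arXiv:2609.15977,
2026.

\bibitem{Vaid}
P.~P. Vaidyanathan, \emph{Multirate Systems and Filter Banks}.
Prentice Hall, 1993.

\end{thebibliography}

\end{document}
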